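\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\mmu}{\boldsymbol{\mu}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\AGL}{\mathrm{AGL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Trinomial curves in positive characteristic: Weierstrass points for the morphism of lines and automorphism groups}
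\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every irreducible nonrational plane curve defined by three monomials, in any characteristic $p>0$, the Weierstrass points for the morphism of lines and their orders are determined. The full automorphism group is then computed whenever the genus is at least $2$: after a reduction by Frobenius, it consists of monomial maps, apart from an explicit list of exceptions. This extends the theorems of Arakelian, Borges and Speziali on smooth Hurwitz curves, and settles in particular the case of the generalized Hurwitz curves.
\end{abstract}

\section{Introduction}

The Klein quartic, the Fermat curves and the Hermitian curve are all given by equations with three terms. A curve with such an equation has some evident automorphisms, namely the monomial maps that preserve the equation. There may be many more. The Klein quartic has $21$ monomial automorphisms, while its full group has order $168$ over $\mathbb{C}$ and order $6048$ in characteristic $3$.

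For the smooth Hurwitz curves
$$\cH_n:\ XY^n+YZ^n+X^nZ=0,\qquad p\nmid n^2-n+1,$$
Arakelian, Borges and Speziali described the Weierstrass points for the morphism of lines and deduced the full automorphism group \cite[Theorems 3.6 and 4.2]{ABS}. The automorphism groups of several other trinomial curves in characteristic $p$ have been studied one family at a time. These include the Fermat curves \cite{Leo}, the curves $x^n+y^m+1=0$ \cite{Kon} and $y^q+y=x^m$ \cite{Sti}, curves with an automorphism of prime order $2g+1$ \cite{AS}, and some quotients of the Hermitian curve (\cite{BMNQ}, \cite{BMV} and \cite{GST}). Over $\mathbb{C}$, Kallel and Sjerve \cite{KS} treated all cyclic covers of the line with three branch points by means of Fuchsian groups, a method that does not see wild automorphisms.

The goal of this paper is to solve both problems for all trinomial curves, singular or not, in every positive characteristic. The Weierstrass points are found in Section 3, whose main result is Theorem \ref{ThmWei}. The automorphism groups are given in Theorem \ref{ThmAut}. Many entries of the table in that theorem are well-known curves. What is new, to our knowledge, is that the table is complete.

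The automorphisms of a singular plane curve need not be linear, so inflection points alone do not control them. We use the pencils of minimal degree as well. That such pencils are usually given by monomials is a theorem of Kawaguchi \cite{Kaw} and of Castryck and Cools \cite{CC} in characteristic zero; see \cite[Section 2.2]{CT} for the gonality in characteristic $p$. Section 4 proves the version needed here. Finally, Section 6 applies the results to the generalized Hurwitz curves and to the curves of \cite{GST}.

\subsection{Notation}
The following notation is used throughout.
\begin{itemize}
\item $\kk$ is an algebraically closed field of characteristic $p>0$, and $q>1$ always denotes a power of $p$.
\item $\chi^{\bm}=x^iy^j$ for $\bm=(i,j)\in\Z^2$. These functions are the \emph{monomials}.
\item $f=\chi^{\bm_1}+\chi^{\bm_2}+\chi^{\bm_3}$ is irreducible, $\Delta$ is the triangle with vertices $\bm_i$, and $N$ is twice its area. The side opposite to $\bm_i$ has lattice length $s_i$ and primitive inner normal $\nu_i$.
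\item $\cX$ is the nonsingular model of $f=0$. It has function field $F=\kk(x,y)$ and genus $g\geq1$, and $G=\Aut_\kk(\cX)$.
\item Two trinomial equations are \emph{equivalent} if their triangles differ by an affine automorphism of $\Z^2$. The coefficients play no role, since they can be made $1$ by scaling.
\item If $p\nmid N$, then $A$ is the group of the $N$ maps $(x,y)\mapsto(\alpha x,\beta y)$ preserving $f=0$, and $S_\Delta\leq S_3$ is the group of affine automorphisms of $\Z^2$ preserving $\Delta$. The \emph{monomial group} is $G_0=A\rtimes S_\Delta\leq G$.
\item $C_n$ is cyclic of order $n$, $D_n$ is dihedral of order $2n$, and $\mmu_n$ is the group of $n$-th roots of unity. A group $U.V$ has a normal subgroup $U$ with quotient $V$.
\end{itemize}

\section{Preliminaries}

The lines of $\PP^2$ meet a branch $P\in\cX$ with three multiplicities $0<j_1(P)<j(P)$, the \emph{orders} at $P$. They equal $0,1,\epsilon$ except at the \emph{Weierstrass points}, which form the support of the ramification divisor $R$. If $j_1(P)=1$, then by \cite[Theorem 1.5]{SV},
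\begin{equation}\label{sv}
v_P(R)\geq j(P)-\epsilon,\quad\text{with equality if and only if } p\nmid\tbinom{j(P)}{\epsilon}.
\end{equation}

Define $t\in F$ by
$$\chi^{\bm_1-\bm_3}=-t,\qquad \chi^{\bm_2-\bm_3}=t-1.$$
In the torus $(\kk^*)^2$, the curve $f=0$ is the inverse image of a line under an isogeny of degree $N$. Hence $[F:\kk(t)]=N$. Let $\Omega_1,\Omega_2,\Omega_3$ be the fibres of $t$ over $0,1,\infty$. Their union $\Omega$ is the set of branches centred on $XYZ=0$.

Suppose that $p\nmid N$. By Kummer theory, $f$ is then automatically irreducible, and $F/\kk(t)$ is Galois with group $A$ and unramified outside $\Omega$. The curve is smooth in the torus, and
\begin{equation}\label{basic}
|\Omega_i|=s_i,\qquad v_P(\chi^{\bm})=\langle \bm,\nu_i\rangle\ \ (P\in\Omega_i),\qquad 2g-2=N-s_1-s_2-s_3.
\end{equation}
The canonical morphism is given by the monomials in the interior of $\Delta$ (see \cite{CDV}). The integers $d_i=s_i\langle\bm,\nu_i\rangle$ add up to zero, and
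\begin{equation}\label{deg}
\deg\chi^{\bm}=\max_i|d_i|,\qquad \chi^{N\bm}=\pm t^{d_1}(1-t)^{d_2}.
\end{equation}
Let $w$ be the least degree of a nonconstant monomial. Monomials of degree $w$ are called \emph{minimal}, and are counted up to inversion. The pairs $(d_1,d_2)$ form a lattice of determinant $N$. The hexagon $\max|d_i|\leq1$ has area $3$, and the determinant of two of its points is at most $1$. Minkowski's theorem and the latter fact give
\begin{equation}\label{mink}
3w^2\leq4N,\qquad \deg z\cdot\deg z'\geq N\ \text{ for independent monomials } z,z'.
\end{equation}

The first lemma reduces the computation of $G$ to the case $p\nmid N$.

\begin{lem}\label{frob}
Let $Q$ and $\pi_i$ be the $p$-parts of $N$ and $s_i$. Let $\Lambda$ be the sublattice of index $Q$ in $\Z^2$ containing all $\bm_i-\bm_k$. The monomials $\chi^\bm$, $\bm\in\Lambda$, generate $F^Q$. Thus $\cX$ is isomorphic to the trinomial curve defined by $\Delta-\bm_3$ in the lattice $\Lambda$, whose invariant is $N/Q$. Moreover, $v_P(\chi^\bm)=\pi_i\langle\bm,\nu_i\rangle$ for $\bm\in\Z^2$ and $P\in\Omega_i$.
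\end{lem}
\begin{proof}
The field $F$ is purely inseparable of degree $Q$ over the subfield in question, which is therefore $F^Q=\kk(x^Q,y^Q)$. This is $\kk$-isomorphic to $F$, because $f$ has coefficients in $\F_p$. The $i$-th side has length $s_i/\pi_i$ in $\Lambda$, so $t$ has ramification index $\pi_iN/s_i$ on $\Omega_i$. This gives the valuations.
\end{proof}

\begin{lem}\label{mono}
Let $p\nmid N$. For $\sigma\in G$, the following are equivalent:
{\rm(i)} $\sigma\in G_0$; {\rm(ii)} $\sigma$ normalizes $A$, that is, preserves $\kk(t)$; {\rm(iii)} $\sigma$ permutes $\Omega_1,\Omega_2,\Omega_3$.
\end{lem}
\begin{proof}
As $g\geq1$, the $\Omega_i$ are the short orbits of $A$. So (i)$\Rightarrow$(ii)$\Rightarrow$(iii). Assume (iii). Comparing divisors, some power of $\sigma(\chi^\bm)$ is a monomial up to a constant. Now a primitive monomial, say $x$, is not an $\ell$-th power for any prime $\ell$. For $\ell\neq p$ this holds because $f(x^\ell,y)$ is irreducible, and for $\ell=p$ because $\bm\mapsto(d_1,d_2)$ is invertible modulo $p$. Hence $\sigma(\chi^\bm)$ is itself a monomial up to a constant. So $\sigma$ is induced by an automorphism of the variety $(\kk^*)^2$ preserving $f=0$, and (i) follows.
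\end{proof}

We also need the following classical result.

\begin{thm}[Dickson, see \cite{VM}]\label{dickson}
A finite subgroup of $\PGL(2,\kk)$ is one of the following.
\begin{enumerate}[\rm(I)]
\item $C_k$ or $D_k$, with $p\nmid k$.
\item A group of order divisible by $p$ that fixes a point.
\item A conjugate of $\PSL(2,q)$ or $\PGL(2,q)$, $q\geq3$. Its short orbits have lengths $q+1$ and $q^2-q$.
\item $A_4$ or $S_4$ with $p\geq5$, or $A_5$ with $p\neq2,5$. All orbits have length at least $4$, $6$ and $10$, respectively.
\end{enumerate}
\end{thm}

\section{Weierstrass points for the morphism of lines}

We begin with the points of $\Omega$.

\begin{lem}\label{boundary}
Let $P\in\Omega_i$ and $\nu_i=(\alpha,\beta)$. If $0,\alpha,\beta$ are distinct, the orders at $P$ are obtained from $0,\pi_i\alpha,\pi_i\beta$ by subtracting the minimum. Otherwise, after permuting $X,Y,Z$, we have $\nu_i=(0,\pm1)$, and they are obtained in the same way from $0,N/s_i,\pm\pi_i$.
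\end{lem}
\begin{proof}
The first claim follows from Lemma \ref{frob}. In the second case the equation is $y^{\pm N/s_i}=-x^r(x^{s_i}+1)$, so $v_P(x-x(P))=N/s_i$. This differs from $\pi_i$, since otherwise $F/\kk(x)$ would be purely inseparable and $g=0$.
\end{proof}

Let $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be the matrix with rows $\bm_1-\bm_3$ and $\bm_2-\bm_3$. Consider the linear forms $u=a\lambda+b\mu$ and $v=c\lambda+d\mu$. If $p\nmid N$ and $P\notin\Omega$, define $\theta(P)=(\lambda,\mu)^T$ by
$$u=t(P)-1,\qquad v=t(P).$$
The points of $\PP^1$ obtained in this way are those with $uv(u-v)\neq0$. Each comes from exactly $N$ points $P$, the solutions of $x^ay^b=v/(u-v)$ and $x^cy^d=u/(v-u)$.

\begin{thm}\label{ThmWei}
Let $p\nmid N$, and let $\cW$ be the set of Weierstrass points outside $\Omega$.
\begin{enumerate}[\rm(1)]
\item Suppose that the vertices can be ordered so that $M\equiv I \pmod p$, as is always the case for $p=2$. Write $M=I+qB$, with $B=(b_{ik})\not\equiv0\pmod p$, and regard $B$ as a matrix over $\F_p$. Then $\epsilon=q$, and $P\in\cW$ if and only if $\theta(P)$ is a zero of
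$$\Psi=\mu(b_{11}\lambda+b_{12}\mu)^q-\lambda(b_{21}\lambda+b_{22}\mu)^q.$$
For such $P$,
$$j(P)=\begin{cases}q+1,&\text{if } B\theta(P)\neq0,\\ 2q,&\text{if } B\theta(P)=0\text{ and }\tr B\neq0,\\ 2q+1,&\text{if } B\theta(P)=0\text{ and }\tr B=0.\end{cases}$$
The last two cases require $p>2$.
\item Otherwise $\epsilon=2$, and $P\in\cW$ if and only if $\theta(P)$ is a zero of the nonzero cubic
$$\Phi=uv(u-v)-(ad-bc)\lambda\mu(\lambda-\mu).$$
If this zero has multiplicity $\rho$, then $j(P)=\rho+2$.
\end{enumerate}
\end{thm}
\begin{proof}
The derivation $\partial=t(t-1)\,d/dt$ is regular and nonvanishing outside $\Omega$, and $\partial x=\lambda x$, $\partial y=\mu y$. So the tangent line at $P$ is parametrized by $x=x(P)(1+\lambda s)$, $y=y(P)(1+\mu s)$. Reordering the vertices multiplies $M$ on the left by six matrices, which reduce modulo $2$ to all of $\mathrm{GL}(2,2)$. This proves the claim about $p=2$.

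(1) Here $u=\lambda$ and $v=\mu$, so $\lambda\mu(\lambda-\mu)\neq0$. Put $n_i=(1+\lambda s)^{b_{i1}}(1+\mu s)^{b_{i2}}$. Up to a unit, the restriction of $f$ to the tangent line is
$$\mu(1+\lambda s)(n_1-1)^q-\lambda(1+\mu s)(n_2-1)^q.$$
Write $n_i-1=c_is^r+O(s^{r+1})$ with $(c_1,c_2)\neq(0,0)$. The restriction becomes
$$(\mu c_1^q-\lambda c_2^q)s^{rq}+\lambda\mu(c_1^q-c_2^q)s^{rq+1}+O(s^{rq+2}),$$
and the two coefficients cannot both vanish. If $B\theta(P)\neq0$, then $r=1$ and the first coefficient is $\Psi(\theta(P))$. As $\Psi\neq0$, this also gives $\epsilon=q$.

If $B\theta(P)=0$, then $\lambda/\mu\in\F_p\setminus\{0,1\}$, so $p>2$. Since $(\lambda^2,\mu^2)$ is not proportional to $(\lambda,\mu)$, we get $r=2$ and $(c_1,c_2)^T=-\frac12B(\lambda^2,\mu^2)^T$. This vector spans the image of $B$, which is defined over $\F_p$. So the first coefficient vanishes exactly when the image of $B$ is its kernel, that is, when $\tr B=0$.

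(2) We have $(ad-bc)(\lambda\partial\mu-\mu\partial\lambda)=u\partial v-v\partial u=uv(u-v)$, and hence
$$\partial x\,\partial^2y-\partial y\,\partial^2x=xy\,\Phi/(ad-bc).$$
If $\Phi=0$, we can reorder the vertices so that $u,v,u-v$ are proportional to $\lambda,\mu,\lambda-\mu$. Then $M\equiv\kappa I$ with $\kappa^3=\kappa^2\neq0$, which is case (1). Thus $\Phi\neq0$, $\epsilon=2$ and $v_P(R)=\rho\leq3$. By \eqref{sv}, $j(P)=\rho+2$ if $p\geq5$ or $\rho=1$.

Finally, let $p=3$ and $\rho\geq2$. Then $\theta(P)$ gives a point of $\PP^1(\F_3)$ at which neither term of $\Phi$ vanishes. Both terms vanish at the other three points of $\PP^1(\F_3)$. So $\Phi$ has four zeros, a contradiction.
\end{proof}

It remains to treat $p\mid N$, which includes the singular Hurwitz curves.

\begin{prop}\label{pdivN}
Let the $p$-part $Q$ of $N$ be greater than $1$, and let $P\notin\Omega$. For a nonconstant monomial $z$, write $z^N=\pm(t^i(1-t)^k)^{p^e}$ with $p\nmid\gcd(i,k)$. Then $o(z):=v_P(z-z(P))$ equals $2p^e$ if $(i+k)t(P)=i$, and $p^e$ otherwise. Moreover:
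\begin{enumerate}[\rm(1)]
\item If one of $x,y,x/y$ is a $p$-th power in $F$, say $x$, the orders at $P$ are $0,o(y),o(x)$.
\item Otherwise, they are $0,1,2$ if $o(x)=1$, and $0,2,\min\{4,Q\}$ if $o(x)=2$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{frob}, $\tau=t^{1/Q}$ lies in $F$, and $\tau-\tau(P)$ is a local parameter. We have $z^{N/Q}=\pm(\tau^i(1-\tau)^k)^{p^e}$. Outside $\{0,1\}$, the derivative of $\tau^i(1-\tau)^k$ vanishes only where $(i+k)\tau=i$. Such a zero is simple and lies in $\F_p$, so it requires $p>2$. This gives $o(z)$. In case (1), $y$ is not a $p$-th power, so $o(y)<o(x)$ and the claim follows.

For (2), note that $\Z^2/\Lambda$ is cyclic, as $f$ is irreducible. Choose a basis $h=x^\alpha y^\beta$, $z$ of the monomials such that $h,z^Q$ is a basis for $\Lambda$. From $dh=0$ we get $p\nmid\alpha\beta(\alpha+\beta)$, so $p>2$. Let $\xi,\eta,\zeta$ be the functions $x/x(P)-1$, $y/y(P)-1$, $h/h(P)-1$, and let $\kappa=-\alpha/\beta$. Then
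$$\eta-\kappa\xi\equiv\tbinom{\kappa}{2}\xi^2+\zeta/\beta \pmod{(\xi^3,\xi\zeta,\zeta^2)},\qquad v_P(\zeta)\geq Q\geq3.$$
This settles the case $o(x)=1$. If $o(x)=2$, then $dz$ vanishes at $P$. The model $(h^{1/Q},z)$ is smooth in the torus, so $v_P(\zeta)=Q$, and the result follows.
\end{proof}

\section{Pencils of minimal degree}

From now on, $p\nmid N$ and $g\geq2$. A smooth plane curve of degree $d$ contains, for each variable, a monomial of degree at least $d-1$ in that variable. Hence, up to permuting $X,Y,Z$, the smooth trinomial curves are $\cH_{d-1}$ and
\begin{equation}\label{smooth}
y^d=x^d+1,\qquad y^d=x^d+x,\qquad y^{d-1}=x^d+x,\qquad y^d=x^{d-1}+x.
\end{equation}
Two more families will appear:
$$\cU_k:\ x^k+y^k+(xy)^{-k}=0,\qquad \cK_{c,h}:\ y^2+x^{2c}y^{-2}=x^{c+h}\quad(c\in\{0,1\},\ h\geq1).$$
The triangle of $\cU_k$ is $k\Upsilon$, where $\Upsilon$ has vertices $(1,0),(0,1),(-1,-1)$. Its minimal monomials are $x,y,xy$, of degree $2k$. On $\cK_{c,h}$ we have $N=4h$ and
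\begin{equation}\label{degK}
\deg x^iy^j=\max\{2|2i+cj|,\ |2i+cj|+h|j|\}.
\end{equation}
So, for $g\geq2$, its minimal monomial is unique except for $\cK_{0,4}$, $\cK_{1,2}$ and $\cK_{1,3}$. The last two are equivalent to $y^4=x^3+x$ and to $\cU_2$.

The next proof uses the vector bundle of Lazarsfeld \cite{Laz} in the manner of Donagi and Morrison \cite{DM}.

\begin{prop}\label{pencils}
Every nonconstant $\phi\in F$ of least degree generates the same field as a minimal monomial, unless the equation is equivalent to that of a smooth plane curve, or to $\cK_{0,4}$, $\cU_2$ or $\cU_3$. On $\cU_3$, such a function has degree $6$ and is a quotient of two linear combinations of $1,x,y,1/(xy)$.
\end{prop}
\begin{proof}
Let $k=\deg\phi\leq w$. A pencil of degree $2$ is unique, so we may assume $w\geq3$.

\emph{Step 1: $N\leq4k-3$.} By \eqref{mink}, either $k=w=3$ and $N\leq9$, or $k=w=4$ and $N\in\{12,13\}$. If $g=3$, the interior points of $\Delta$ form a unimodular triangle, and the canonical model is a smooth quartic equivalent to $f=0$.

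Let $g\geq4$, and recall that $k=4$ forces $g\geq5$. By \eqref{basic}, $(N,\sum s_i)$ is $(9,3)$, $(12,4)$ or $(13,3)$. The equation is then equivalent to $y^N=x^r(x+1)$, with sides $1$, $\gcd(r,N)$, $\gcd(r+1,N)$. Modulo $N$ we may replace $r$ by $-1-r$, and by $r^{-1}$ if $r$ is a unit. This reduces to $r=1$, or to $N=13$ and $r\in\{2,3\}$. Since $w\leq\deg y=r+1$, only $(N,r)=(13,3)$ is possible, and this is the smooth quintic $\cH_4$.

\emph{Step 2: a polygon attached to $\phi$.} Now let $N\geq4k-2$. Embed $\cX$ as a smooth nef curve $C$ in a smooth projective toric surface $T$ whose fan refines the normal fan of $\Delta$. Recall from \cite{Ful} that a nef class on $T$ corresponds to a lattice polygon, possibly degenerate, whose monomials span its sections. Sums correspond to Minkowski sums, and intersection numbers to mixed areas $V(\cdot,\cdot)$. Here $C^2=V(\Delta,\Delta)=N$ and $V(\Delta,[0,\bm])=\deg\chi^\bm$.

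Let $L=\phi^*\cO(1)$, and let $\cE$ be the dual of the kernel of the surjection $\cO_T^2\to L$ given by $\phi$. It is a vector bundle of rank $2$ with $c_1=C$, $c_2=k$ and $H^0(\cE^\vee)=0$. There is an exact sequence
$$0\to\cO_T^2\to\cE\to\cO_C(C)\otimes L^{-1}\to0.$$
The last term has degree $N-k\geq g$, so it has a nonzero section. As $H^1(\cO_T)=0$, the bundle $\cE$ is globally generated outside a finite set.

By Riemann--Roch, $\cE\otimes\cE^\vee$ has Euler characteristic $4+N-4k\geq2$. By Serre duality, its $H^2$ is dual to the space of endomorphisms vanishing on the toric boundary. In either case $h^0\geq2$ or $h^2\geq1$, there is a nonscalar endomorphism of $\cE$. Subtracting an eigenvalue, we obtain an endomorphism $\psi$ of rank $1$. Its kernel and image give
$$0\to\cO(D')\to\cE\to I_W(D)\to0,\qquad D+D'\sim C,\qquad D\cdot D'\leq k,$$
with $W$ finite. As $I_W(D)$ is a quotient of $\cE$, the class $D$ is nef and nonzero.

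We may assume that $D'-D$ is effective. Indeed, if $\psi^2=0$, then $I_W(D)\subseteq\cO(D')$. Otherwise $\cE=\cO(D)\oplus\cO(D')$, and both classes are nef and nonzero. Their polygons are Minkowski summands of a triangle, hence homothetic to it, and we let $D$ be the smaller one.

Let $\Pi$ be the polygon of $D$, and put $\delta=V(\Pi,\Pi)$ and $e=V(\Delta,\Pi)$. After a translation of $\Delta$,
\begin{equation}\label{key}
2\Pi\subseteq\Delta,\qquad 2\delta\leq e\leq k+\delta.
\end{equation}
The map $\cO(-D)\to\cE^\vee\subset\cO_T^2$ gives Laurent polynomials $g_0,g_1$ supported on $\Pi$, not both zero, with $g_0+g_1\phi=0$ on $C$. No nonzero multiple of $f$ is supported on $\Pi$, so $\phi=-g_0/g_1$.

\emph{Step 3: the possible polygons.} If $\Pi$ is a segment, then $\phi\in\kk(z)$ for a monomial $z$. As $k\leq w$, this $z$ is minimal and $\kk(\phi)=\kk(z)$.

If $\delta=1$, then $\Pi$ gives an equivalent plane model of degree $e\leq k+1$. This model is smooth, since projection from a singular point would have degree less than $k$.

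Let $\delta\geq2$. If two lattice points of $\Pi$ are congruent modulo $2$, then $\Pi$ contains a segment of lattice length $2$. If not, $\Pi$ has exactly four lattice points, no three collinear, so it is a parallelogram or is equivalent to $\Upsilon$.

Suppose that $\Pi$ contains a sum of two lattice segments. Then $e\geq2w$, and \eqref{key} forces $e=2\delta=2w$. Now $V(\Delta,\Pi)$ is a positive combination of the values of the support function of $\Delta$ at the outer normals of $\Pi$. So $V(\Delta,\Pi)=V(2\Pi,\Pi)$ gives $\Delta=2\Pi$. Hence $w$ is even and $N=4w$, and \eqref{mink} gives $w=4$. The triangle $\Pi$ then has $\delta=4$ and sides $(2,2,2)$ or $(1,1,2)$. These give the Fermat quartic and $\cK_{0,4}$.

Suppose that $\Pi=\Upsilon$. Since $2\Upsilon$ contains the sum of the three segments joining $0$ to the vertices of $\Upsilon$, we have $2e\geq3w\geq3k\geq3(e-3)$. So $e\leq9$. The triangle $2\Upsilon$ is defined by $\ell_1,\ell_2,\ell_3\geq0$, where
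$$\ell_1=2-i-j,\qquad \ell_2=2+2i-j,\qquad \ell_3=2-i+2j.$$
At each lattice point these functions are congruent modulo $3$ and add up to $6$. Moreover, $e=6-\sum_r\min_\Delta\ell_r$. If $e=9$, then $k=w=6$, so $N\geq27$. As $\Delta$ lies in a translate of $3\Upsilon$, it equals that translate, and we get $\cU_3$.

If $e\leq8$, we may assume $\min_\Delta\ell_1=0$. At the lattice points of $\Delta$ with $\ell_1=0$, the values $\ell_2,\ell_3\geq-2$ are multiples of $3$. So $\Delta$ and $2\Upsilon$ have the same side on this line. At the third vertex of $\Delta$, the values $\ell_2,\ell_3$ are nonpositive, are congruent modulo $3$, and add up to $6-e\geq-2$. If both are $0$, we get $\cU_2$. If both are $-1$, then $N=16$ and $w\geq e-3=5$, contrary to \eqref{mink}.

Finally, $\cU_3$ has $g=10$ and $N=27$, while no smooth trinomial sextic has $N=27$. So for $\cU_3$ the polygon $\Pi$ is a segment or a translate of $\Upsilon$. This gives the last claim.
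\end{proof}

\section{The automorphism group of $\cX$}

For a primitive monomial $x$, let $H_x\leq G$ be the stabilizer of the field $\kk(x)$, and let $\Gamma_x$ be its image in $\PGL(2,\kk)$. We first compute these groups.

\begin{lem}\label{moebius}
Let $n\geq3$ be prime to $p$, and let $\mmu_n\subseteq\cB\subseteq\mmu_n\cup\{0,\infty\}$. Suppose that $\Gamma\leq\PGL(2,\kk)$ contains the rotations by $\mmu_n$ and preserves $\cB$, but does not preserve $\{0,\infty\}$. Then, up to $x\mapsto1/x$, one of the following holds.
\begin{enumerate}[\rm(i)]
\item $n=q-1$, and $\Gamma=\AGL(1,q)$ or $\PGL(2,q)$.
\item $n=q+1$, $\cB=\mmu_n$, and $\Gamma$ is conjugate to $\PGL(2,q)$.
\item $n=3$, and $\cB=\mmu_3\cup\{0\}$ is an orbit of $\Gamma\cong A_4$.
\item $n=4$, and $\cB=\mmu_4\cup\{0,\infty\}$ is an orbit of $\Gamma\cong S_4$.
\end{enumerate}
\end{lem}
\begin{proof}
The group $\Gamma$ is finite, and we apply Theorem \ref{dickson}. Type (I) would normalize the rotations and preserve $\{0,\infty\}$. In type (II), we may assume that $\infty$ is fixed. The translations form a nonzero $\mmu_n$-stable group $E$, so $|E|>n$. Hence $1+E=\mmu_n\cup\{0\}$. This set contains $0$, so it equals $E$ and is a field, and (i) holds.

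In type (III), $n$ divides $q\pm1$, so $|\cB|\leq q+3$. If $q=3$, then $n=4$, and (ii) or (iv) holds. If $q\geq4$, then $|\cB|=q+1$, so $n=q\pm1$. For odd $q$ the group $\PSL(2,q)$ has no element of this order, and we get (i) or (ii). In type (IV), the bound $|\cB|\leq n+2$ leaves (iii) and (iv).
\end{proof}

\begin{prop}\label{kummer}
For the curve $y^m=x^r(x^n-1)$ with $n\geq3$, we have $H_x\leq G_0$ except in the following cases, listed up to $x\mapsto1/x$ and $y\mapsto x^iy$.
\begin{enumerate}[\rm(i)]
\item $y^m=x^q-x$. Here $H_x=C_m.\PGL(2,q)$ if $m\mid q+1$, and $H_x=\F_q\rtimes A$ otherwise.
\item $y^m=x^{q+1}-1$ with $m\mid q+1$. Here $H_x=C_m.\PGL(2,q)$.
\item $y^4=x^4-x$. Here $H_x=C_4.A_4$.
\item $y^m=x^5-x$ with $m\mid6$ and $p\neq5$. Here $H_x=C_m.S_4$.
\end{enumerate}
\end{prop}
\begin{proof}
By Kummer theory, a M\"obius map lifts if and only if it multiplies the divisor of $x^r(x^n-1)$ by a unit modulo $m$. This divisor has coefficient $1$ at $n\geq3$ points, and its only other coefficients are $r$ at $0$ and $-r-n$ at $\infty$. So the unit is $1$, and $\Gamma_x$ is the stabilizer of the divisor modulo $m$. If $\Gamma_x$ preserves $\{0,\infty\}$, then it preserves $\mmu_n$ and $\kk(x^n)=\kk(t)$, and Lemma \ref{mono} applies. Otherwise, apply Lemma \ref{moebius} to the branch locus, and use that the coefficients are constant on orbits. In (iii) this gives $m\mid4$, and $m=2$ is excluded by $g\geq2$.
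\end{proof}

\begin{lem}\label{index2}
Let $A\leq U\leq G_0$ with $[U:A]\leq2$. If $U$ contains a $G$-conjugate $A'\neq A$ of $A$, then the equation is equivalent to $y^2+y=x^m$ or to some $\cK_{c,h}$. Here $x$ is a primitive monomial fixed by the reflection $\iota\in U\cap S_\Delta$.
\end{lem}
\begin{proof}
Choose coordinates with $\iota(x,y)=(x,x^c/y)$, $c\in\{0,1\}$. The equation becomes $y^a+x^{ac}y^{-a}+x^k=0$, with $a\geq1$. The subgroup $A\cap A'$ has index $2$ in $A$ and is central in $U=AA'$, so $|[\iota,A]|\leq2$. The commutator of $\iota$ with $(\alpha,\beta)\in A$ is $(1,\beta^2\alpha^{-c})^{\pm1}$. Since $A$ acts on $y^2x^{-c}$ through a character of order $a$, we get $a\leq2$. Replacing $x$ by $1/x$ if necessary, we obtain the stated equations.
\end{proof}

\begin{prop}\label{general}
Let $x$ be a minimal monomial with a zero or a pole at every point of $\Omega$. Then $H_x\leq G_0$ except possibly in the following cases, listed up to $x\mapsto1/x$ and the choice of $y$.
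\begin{enumerate}[\rm(i)]
\item $y^2+y=x^m$ with $m$ even. Here $H_x=C_2.\PGL(2,q)$ if $m=q+1$, and $H_x=C_2.D_m$ if $m-1$ is not a power of $p$.
\item $\cK_{c,h}$ with $h$ even. Here $H_x=C_2^2.D_{2h}$.
\item $y^q-y=x^m$. Here $H_x=E\rtimes A$, where $|E|=q^{2k+1}$ if $m=q^k+1$, and $E=\F_q$ otherwise.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $(d_1,d_2,d_3)=(a,b,-w)$, with $0<a\leq b$ and $a+b=w$. Then $x$ has zeros of orders $a/s_1$ and $b/s_2$ on $\Omega_1$ and $\Omega_2$, and poles of order $w/s_3$ on $\Omega_3$. The number $d=\gcd(a,b)$ divides $N$, so $p$ divides at most one of $a,b,w$. The group $A$ acts on $x$ through $\mmu_n$, where $n=N/d$. By \eqref{deg},
\begin{equation}\label{dx}
N\,\frac{dx}{x}=\frac{a-wt}{t(1-t)}\,dt.
\end{equation}

\emph{Case 1: $p\nmid abw$.} If $w=2$, the equation is $y^2+y=x^m$, that is, $(2y+1)^2=4x^m+1$. Apply the proof of Proposition \ref{kummer} to the latter. For even $m$ it gives (i). For odd $m$ it gives $|H_x|=2m$, so $H_x$ is generated by $A$ and $y\mapsto-1-y$, and lies in $G_0$.

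Let $w\geq3$. The cover $x$ is tame. By \eqref{dx}, its ramification points outside $\Omega$ form the fibre $\Theta$ of $t$ over $a/w$, and they have index $2$. After scaling, $x(\Theta)=\mmu_n$. By \eqref{mink} and $d\leq w/2$, we have $n\geq3w/2$, and in particular $n\geq5$.

We claim that $\Gamma_x$ preserves $\{0,\infty\}$. If not, Lemma \ref{moebius} gives a generator $z$ of $\kk(x)$ for which $\Gamma_x\supseteq\AGL(1,q)$ and the branch locus lies in $\F_q\cup\{\infty\}$, with $q\geq n-1>w$. The kernel of $H_x\to\Gamma_x$ has order dividing $w$. So a Sylow $p$-subgroup $E$ of the preimage of the translations is isomorphic to $\F_q$. By the Frattini argument, some element fixing $z=\infty$ normalizes $E$ and permutes its $q-1$ nontrivial complex characters transitively. The fibre over $z=\infty$ has fewer than $q$ points, so its permutation character contains none of them. Thus $E$ fixes this fibre pointwise.

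Consequently $\cX/E\to\PP^1/E$ has the same degree and ramification indices as $x$, and it is branched at no more than two points. Being tame, it is totally ramified at both. Then $x$ is totally ramified at a point of $\Theta$, contrary to $w\geq3$. This proves the claim.

Hence $H_x$ preserves $\Theta$. The subgroup $U$ that fixes $x=\infty$ has index at most $2$ and preserves the divisor of $t-a/w$. So $U\leq G_0$, and $[U:A]\leq2$. An element of $H_x\setminus U$ maps $\Omega_3$ onto $\Omega_1\cup\Omega_2$, so it does not normalize $A$. If such an element exists, Lemma \ref{index2} shows that the curve is $\cK_{c,h}$. For this curve,
$$F=\kk\Bigl(x,\sqrt{x^c(x^h+2)},\sqrt{x^c(x^h-2)}\Bigr).$$
If $h$ is odd, exactly one of $0,\infty$ is a branch point, so $H_x=U$. If $h$ is even, the map $x\mapsto4^{1/h}/x$ lifts to $F$, and we get (ii).

\emph{Case 2: $p\mid ab$.} By \eqref{dx}, the wildly ramified points of $x$ form exactly one of the sets $\Omega_1,\Omega_2$, and the other set is the rest of the same fibre. So $H_x$ preserves the divisor of $t/(1-t)$, and $H_x\leq G_0$.

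\emph{Case 3: $p\mid w$.} Now $x$ is wildly ramified over $\infty$, tame over $0$, and unramified elsewhere. So each $\sigma\in H_x$ satisfies $\sigma(x)=\alpha x+\beta$, with $\beta=0$ if $0$ is a branch point. Suppose that $\sigma$ does not preserve $\kk(t)$.

Assume first that $0$ is not a branch point, that is, $s_1=a$ and $s_2=b$. Then there are monomials $y,u$ with $y^b=-t$ and $u^a=t-1$. The pair $x,y$ is a basis of the monomials, and with $m=N/(ab)$ we have
$$y^b+u^a+1=0,\qquad uy=x^m,\qquad y^w+y^a+x^{ma}=0.$$
The ring $\kk[x,y,u]$ is free over $\kk[x]$ with basis $1,y,\dots,y^{b-1},u,\dots,u^a$. It is smooth where $x\neq0$, and it has $w$ distinct points over $x=0$. So it is the integral closure of $\kk[x]$, and $\sigma$ preserves it.

Multiplying this basis by the powers of $x$ gives a $\kk$-basis of monomials. Those with a given pole order on $\Omega_3$ are of the form $z_0z^l$, with $z_0$ fixed, $0\leq l<s_3$ and $z^{s_3}=y^b/u^a$. Since $z$ takes $s_3$ distinct values on $\Omega_3$, their leading terms cannot cancel at all points of $\Omega_3$. Hence $\sigma(y)$ involves only monomials whose pole order is at most that of $y$. The pole orders of $y$ and $u$ are in the ratio $a:b$, so
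$$\sigma(y)=\gamma y+\gamma'u+\varphi(x),\qquad \gamma,\gamma'\in\kk,\quad\varphi\in\kk[x].$$
We can take $\gamma'=0$ unless $a=b>1$.

If $a=b>1$, then $p=2$ and $a\geq3$, and $\sigma(u)$ has the same form. The elements $1,y,y^2,u,u^2$ are independent over $\kk(x)$. So $\sigma(y)\sigma(u)\in\kk[x]$ forces $\sigma(y)$ to be a constant multiple of $y$ or of $u$. Then $\sigma$ preserves $\kk(t)$, a contradiction.

Therefore $\sigma(y)=\gamma y+\varphi$ with $\gamma\varphi\neq0$. As polynomials in $y$,
$$(\gamma y+\varphi)^w+(\gamma y+\varphi)^a+(\alpha x+\beta)^{ma}=\gamma^w(y^w+y^a+x^{ma}).$$
Let $q$ be the $p$-part of $w$. If $w\neq q$, then $w-q\geq w/2>a$, and $y^{w-q}$ appears only on the left. So $w=q$, and the coefficient of $y^{a-1}$ then gives $a=1$. After scaling, the curve is $y^q-y=x^m$, and
\begin{equation}\label{AS}
\gamma=\alpha^m\in\F_q^*,\qquad \varphi^q-\varphi=(\alpha x+\beta)^m-\gamma x^m.
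\end{equation}
Here $\gamma=\alpha^m$ holds because $\varphi^q-\varphi$ cannot have degree $m$.

Assume next that $0$ is a branch point. Adjoining $\tilde x=x^{1/ab}$ gives the function field $\tilde F$ of a trinomial curve with the same $t,a,b$, to which the preceding argument applies. Extend $\sigma$ so that it multiplies $\tilde x$ by a constant. Then $a=1$, and \eqref{AS} gives $\sigma(y)=\gamma y+\varphi$ with $\varphi$ a nonzero constant. But $\sigma$ normalizes $\mathrm{Gal}(\tilde F/F)$, which acts on $y$ by scalars. These scalars must be trivial, so $y\in F$. Then $s_2=b$ and $s_1=a=1$, so $0$ is not a branch point, a contradiction.

It remains to solve \eqref{AS}, where $m>q$ by minimality. We have $H_x=E\rtimes A$, where $E$ is defined by $\alpha=\gamma=1$. Each admissible $\beta$ gives $q$ polynomials $\varphi$. A polynomial $\sum c_ix^i$ has the form $\varphi^q-\varphi$ if and only if
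$$\sum_{k\geq0}c_{iq^k}^{1/q^k}=0\quad\text{for all } i\geq1\text{ with }q\nmid i.$$
Apply this to $(x+\beta)^m-x^m$ with $\beta\neq0$. The leading term shows that $q\mid m-1$. Write $m-1=\ell p^s$ with $p\nmid\ell$. For $i=1+(\ell-1)p^s$ we have $c_i\neq0$, and $iq>m$ if $\ell>1$. Hence $\ell=1$. The condition now says that $p^s=q^k$ for some $k$ and that $\beta^{q^{2k}}+\beta=0$. This gives (iii).
\end{proof}

We can now prove the main result. By Lemma \ref{frob}, it determines the automorphism group of every trinomial curve of genus at least $2$.

\begin{thm}\label{ThmAut}
Let $g\geq2$ and $p\nmid N$. Then
$$\Aut_\kk(\cX)=A\rtimes S_\Delta$$
if and only if the equation is not equivalent to one in the following table. For these equations, the group is as shown.
\begin{center}\small\upshape
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{rlll}
\hline
&Equation&Conditions&$\Aut_\kk(\cX)$\\ \hline
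1&$y^{q+1}=x^q+x$, \ $y^{q+1}=x^{q+1}+1$, \ $\cH_q$&&$\PGU(3,q)$\\
2&$y^m=x^q+x$, \ $y^m=x^{q+1}+1$&$m\mid q+1$, $m\leq q$&$C_m.\PGL(2,q)$\\
3&$y^m=x^q+x$&$m=q^k+1$, $k\geq2$&$E\rtimes A$, $|E|=q^{2k+1}$\\
4&$y^m=x^q+x$&other $m$, $q>2$&$\F_q\rtimes A$\\
5&$y^2+y=x^m$, \ $m$ even&$m=q+1$&$C_2.\PGL(2,q)$\\
&&other $m$&$C_2.D_m$\\
6&$\cK_{c,h}$, \ $h\geq4$ even&$(c,h)\neq(0,4)$&$C_2^2.D_{2h}$\\
7&$y^m=x^5+x$, \ $m=2,3,6$&$p\neq5$&$C_m.S_4$\\
8&$y^4=x^4+x$&&$C_4.A_4$\\
9&$y^4=x^3+x$&$p\neq3$&$C_4^2\rtimes S_3$\\
10&$\cH_3$&$p\neq3$&$\PSL(2,7)$\\
11&$\cK_{0,4}$&&$C_2^3.S_4$\\
12&$\cU_2$&$p=5$&$C_3.\PGL(2,5)$\\
13&$\cU_3$&$p=2$&$C_3.\PGU(3,2)$\\ \hline
\end{tabular}
\end{center}
\end{thm}
\begin{proof}
In each row, the group shown is larger than $G_0$: either its order exceeds $6N$, or its order exceeds $2N$ and the $s_i$ are not all equal. We now compute $G$.

\emph{Step 1: curves not excepted in Proposition \ref{pencils}.} Here $G$ permutes the fields $\kk(x)$ with $x$ minimal. If such an $x$ is a unit on some $\Omega_i$, the equation is $y^w=x^r(x^n-1)$. Then $n\geq3$, by \eqref{mink} and $N=wn\geq5$. So Proposition \ref{kummer} or \ref{general} applies to each minimal $x$.

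Take the equations listed in these two propositions, and discard $\cK_{0,4}$, $\cK_{1,2}$ and those appearing in \eqref{smooth}. For $y^m=x^q-x$, we use Proposition \ref{kummer} if $m<q-1$. If $m>q+1$, we interchange the variables and use Proposition \ref{general}. In each remaining equation, $x$ is the unique minimal monomial, either by \eqref{degK} or by \eqref{mink} and $N>(\deg x)^2$. None of them is excepted in Proposition \ref{pencils}. Indeed, the only exceptions with a unique minimal monomial $x$ have the form $y^{d-1}=x^d+1$, $d\geq4$, which is not listed in Proposition \ref{kummer}. Hence $G=H_x$ for these equations. This gives rows 2--7, apart from their smooth members.

For any other curve of this step, all the $H_x$ lie in $G_0$. Their intersection $U$ is normal in $G$ and contains $A$. It normalizes the nontrivial group of rotations induced by $A$ on $\kk(x)$, so it maps $x$ to multiples of $x^{\pm1}$. An element of order $3$ in $S_\Delta$ has no rational eigenvector, so $[U:A]\leq2$. Suppose that $A$ is not normal in $G$. By Lemma \ref{index2} and the discussion of \eqref{degK}, the minimal monomial is unique. Then $G=H_x\leq G_0$, a contradiction. So $A$ is normal, and $G=G_0$.

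\emph{Step 2: smooth plane curves of degree $d\geq4$.} All automorphisms are linear \cite{Chang}. By \cite[Theorem 4.2]{ABS}, the group of $\cH_n$ is $\PGU(3,n)$ if $n$ is a power of $p$, is $\PSL(2,7)$ if $n=3\neq p$, and is $G_0$ otherwise. For $d=q+1$, the first and fourth curves in \eqref{smooth} are Hermitian, with group $\PGU(3,q)$ (\cite{Leo}, \cite{Sti}). The curve $y^4=x^3+x$ is isomorphic to the Fermat quartic, since $(x+1)^4-(x-1)^4=8(x^3+x)$. For the other curves in \eqref{smooth}, we claim that $j(P)<d$ for all $P\notin\Omega$.

In case (2) of Theorem \ref{ThmWei}, each side of $\Delta$ parallel to $(1,0)$, $(0,1)$ or $(1,-1)$ gives a common zero of $\Phi$ and $uv(u-v)$. The four curves have $3,2,1,1$ such sides, so $j(P)\leq2,3,4,4$, respectively. Only $y^3=x^4+x$ with $p\geq5$ needs a further check. There $\Phi=\pm6\lambda(2\lambda^2-6\lambda\mu+3\mu^2)$ has simple zeros, so $j(P)\leq3$.

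In case (1), the exponents of each variable are congruent to $k,k,k+1$ modulo $q$, for some $k$. For the second curve this gives $p\mid d-1$, contrary to $p\nmid N$. For the third it gives $d\equiv2\pmod q$ and then $q=2$, so $j(P)\leq3$. For the first and the fourth it gives $q\mid d-1$, and
$$M=I+(d-1)I\qquad\text{or}\qquad M=I+(d-1)\left(\begin{smallmatrix}-1&0\\-1&1\end{smallmatrix}\right).$$
So $B$ is invertible and $j(P)\leq q+1<d$. This proves the claim.

Lemma \ref{boundary} now gives the points with $j(P)=d$, and $G$ permutes them. On the Fermat curve they are the $3d$ points on $XYZ=0$. So $G$ preserves this triangle, and $G=G_0$. On the third curve the only such point is $(0:1:0)$. On the second and the fourth they are the $d$ points on $Y=0$, whose tangents meet at $(0:1:0)$. For the last three curves we thus have $G=H_x$, and Proposition \ref{kummer} applies. This completes rows 1--10.

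\emph{Step 3: the curve $\cK_{0,4}$.} After scaling, the canonical embedding $(x^2:1:x:y+1/y:y-1/y)$ has image
$$U_1^2=ST,\qquad U_2^2=S^2+T^2,\qquad U_3^2=S^2-T^2.$$
The singular members of this net of quadrics form a smooth conic and three lines. The quadrics on the $i$-th line have one common singular point, the coordinate point of $U_i$. So $G$ permutes these three points and preserves $\kk(S/T)$. The extension $F/\kk(S/T)$ has group $C_2^3$, with three distinct inertia groups over the pairs $\{0,\infty\}$, $\{\pm\sqrt{-1}\}$ and $\{\pm1\}$. A M\"obius map lifts if and only if it permutes these pairs, and such maps form a group $S_4$. This is row 11.

\emph{Step 4: the curves $\cU_2$ and $\cU_3$.} In the coordinates $(1:x:y:1/(xy))$, the curve $\cU_k$ is
$$X_0^3=X_1X_2X_3,\qquad X_1^k+X_2^k+X_3^k=0.$$
For $k=2$, parametrizing the conic gives an isomorphism with $y^3=x^5-x$. By Step 1, $|G|=72=|G_0|$ if $p\neq5$, and row 12 holds if $p=5$.

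For $k=3$, this is a smooth complete intersection of genus $10$. Its hyperplane class $L$ satisfies $2L\sim K_\cX$ and $h^0(L)=4$. Let $\sigma\in G$, put $L'=\sigma^*L$, and let $D$ be the polar divisor of $x$. By Proposition \ref{pencils}, $L\sim D+Z$ and $L'\sim D+Z'$, with $Z,Z'$ effective of degree $3$. The space $H^0(K_\cX-D)$ has dimension $5$, and the sections vanishing on $Z$ and on $Z'$ form two subspaces of dimension $4$. Hence $h^0(L-(Z'-Z)_+)\geq3$, where $(\cdot)_+$ denotes the positive part. As $L$ is very ample, $(Z'-Z)_+$ has degree at most $1$. So $L'-L\sim P'-P$ for two points $P,P'$. Then $2P'\sim2P$, which forces $P=P'$ and $L'\sim L$.

Thus $G$ acts linearly on $\PP^3$ and preserves the pencil of cubics through the curve. The only cone in this pencil is $X_1^3+X_2^3+X_3^3$, since every other member has linearly independent partial derivatives. So $G$ acts projectively on the Fermat cubic, with kernel $C_3$. Every projective automorphism of the cubic lifts, because it preserves the divisor of flexes, which is cut out by $X_1X_2X_3$. These automorphisms form a group of order $54$ if $p>3$, and the group $\PGU(3,2)$ of order $216$ if $p=2$. So $|G|=162=|G_0|$ if $p>3$, and row 13 holds if $p=2$.
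\end{proof}

\section{An application: generalized Hurwitz curves and a family of maximal curves}

The generalized Hurwitz curves, whose maximality was studied in \cite{AKT}, are
$$\cH_{n,\ell}:\ X^\ell Y^n+Y^\ell Z^n+Z^\ell X^n=0,\qquad 0<\ell<n.$$
They are singular for $\ell>1$, and they have $N=n^2-n\ell+\ell^2$.

\begin{cor}
Let $n\geq3$ and $p\nmid N$. The automorphism group of $\cH_{n,\ell}$ is $A\rtimes C_3$ if $n\neq2\ell$, and $A\rtimes S_3$ if $n=2\ell$, with exactly the following exceptions.
\begin{enumerate}[\rm(i)]
\item If $\ell\in\{1,n-1\}$ and $n$ is a power of $p$, it is $\PGU(3,n)$.
\item If $n=3\neq p$, it is $\PSL(2,7)$.
\item If $(n,\ell,p)=(4,2,5)$ or $(6,3,2)$, it has order $360$ or $648$, respectively.
\end{enumerate}
\end{cor}
\begin{proof}
In homogeneous exponents, the sides of $\Delta$ are the cyclic shifts of $(\ell,n-\ell,-n)$. Two such triangles are equivalent exactly when these vectors agree up to order and sign. Also, $\Delta$ has a reflection exactly when $n=2\ell$. In the table, a symmetry of order $3$ occurs only for the Fermat curve of row 1, for $\cH_q$ and $\cH_3$, and for $\cU_2$ and $\cU_3$. Indeed, the other triangles have unequal sides or a unique minimal monomial. The Fermat curve corresponds to $\ell=0$, and $\cU_k$ corresponds to $(n,\ell)=(2k,k)$.
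\end{proof}

For $mn=q+1$, the next curves are $\F_{q^2}$-maximal. Their automorphism groups were studied in \cite{GST} under a restriction on the characteristic.

\begin{cor}
Let $m\geq4$, $n\geq2$ and $p\nmid mn$. The curve $y^{mn}=x^n(x^n+1)$ has exactly $2mn^2$ automorphisms, unless $n=2$ and $m$ is even. In that case it has $16m$ automorphisms if $m>4$, and $192$ if $m=4$.
\end{cor}
\begin{proof}
Here $\Delta=n\Delta'$, where $\Delta'$ is the triangle of $y^m=x^2+x$. So $N=mn^2$ and $|S_\Delta|=2$. In the table, the proper multiples of lattice triangles with interior lattice points are those of $\cU_2$, $\cU_3$ and $\cK_{0,h}$ with $h$ even. The first two correspond to $m=3$, and the last to $(m,n)=(h,2)$.
\end{proof}

\end{document}
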